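\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{inp}[thm]{Input}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wchi}{\widetilde{\chi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\thepart}{\Roman{part}}

\title[Exotic Picard elements and Chern classes]{The Exotic $K(2)$-Local Picard Group at the Prime $2$ through Chern Classes}
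\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska that $\kappa_2\cong(\ZZ/8)^2\times(\ZZ/2)^3$ at the prime $2$. The main point is that Chern classes determine the first differentials on the invertible spectrum attached to a complex representation of the Morava stabilizer group. Applied to two explicit representations, this produces the two generators that are hardest to find and also solves the extension problems. Gross--Hopkins duality is not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the isomorphism
\[
\kappa_2\cong(\ZZ/8)^2\times(\ZZ/2)^3
\]
at the prime $2$, due to Beaudry, Bobkova, Goerss, Henn, Pham and Stojanoska \cite{Pic}. We reprove it, as Theorem \ref{thm:main}, in the form
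\[
\kappa_2=\langle P\rangle\times\langle Q\rangle\times\kappa(\GG_2^1)\cong \ZZ/8\times\ZZ/2\times\big[\ZZ/8\times(\ZZ/2)^2\big],
\]
where $P$ and $Q$ both come from complex representations.

Let $E$ be Morava $E$-theory of height $n$, with its action of the stabilizer group $\GG_n$. Hopkins, Mahowald and Sadofsky \cite{HMS} showed that a $K(n)$-local spectrum $X$ is invertible exactly when $E_*X$ is free of rank one over $E_*$. Those $X$ with $E_*X\cong E_*$ compatibly with the $\GG_n$-action form the \emph{exotic Picard group} $\kappa_n$. The algebraic part of the Picard group is known at all heights \cite{BSSW}, but few non-zero groups $\kappa_n$ have been determined. Before \cite{Pic} one had $\kappa_1\cong\ZZ/2$ at $p=2$ \cite{HMS} and $\kappa_2\cong(\ZZ/3)^2$ at $p=3$ \cite{GHMR}. There is also a descent spectral sequence for the Picard spectrum \cite{LZ,Mor}, which Mor proposed as another route to $\kappa_2$. We do not use it, and we know of no proof of the theorem other than the original one.

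We keep the framework of \cite{Pic}. For a closed subgroup $H$, let $\kappa(H)$ consist of those $X$ whose invariant generator $\iota_X\in E_0X$ lifts to $E^{hH}\wedge X$. The calculation follows the filtration
\[
\kappa(\GG_2^1)\subseteq\kappa(G_{48})\subseteq\kappa_2 .
\]
In \cite{Pic} the middle quotient is realized and split by a study of towers of stunted projective spaces. The top quotient is realized by comparing the Gross--Hopkins and Spanier--Whitehead duals of $E^{hG_{48}}$, and it is split by working out the whole descent filtration of $\kappa(G_{48})$. We replace these arguments by three observations.

First, a complex representation $V$ of a finite quotient of $\GG_n$ gives an element $J(V)\in\kappa_n$ with $d_3(\iota)=c_1(V)\eta\,\iota$. If $\det V$ is trivial then $d_5(\iota)=\pm c_2(V)\nu\,\iota$, and if also $c_2(V)\equiv0$ modulo $8$ then $\iota$ survives to $E_8$. This is Proposition \ref{prop:chern}.

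Second, $\GG_2$ has a six-dimensional representation on which $-1$ acts by $-1$ (Lemma \ref{lem:rep}). Its second Chern class restricts to a generator of $H^4(Q_8,\ZZ)$, and this yields a generator $P$ of the top quotient. Whether the $J$-construction can produce such a generator was asked in \cite[\S12]{Pic}.

Third, only one fact about the descent filtration is needed: if $\iota_X$ survives to $E_8$, then $X$ is trivial (Corollary \ref{cor:detect}). The relations $8P=0$ and $2Q=0$ then follow from the first observation. We prove this fact, and the bound on the middle quotient, by taking Postnikov sections of the cobar construction. This makes the comparison of filtrations and the theory of algebraic maps in \cite[\S\S3--4]{Pic} unnecessary.

Several ideas are borrowed. The $J$-construction, the element $Q$, the use of the relation $\wchi^2=0$, and the idea of proving invariance after truncating at filtration $6$ are from \cite{Pic}. So are the arguments for Lemma \ref{lem:units} and Proposition \ref{prop:top}; for the latter see also \cite{MS}. The twisting construction in Proposition \ref{prop:twist} is that of \cite{GHMR,West,Pic}. Comparison with the homotopy fixed points of a sphere appears in \cite{BGH}, where it is credited to Hopkins. Characteristic classes are used in \cite{BGHS} to compute the $J$-construction for finite subgroups. The representation in Lemma \ref{lem:rep} is of a standard type in the theory of $p$-adic quaternion algebras \cite[Chapter 13]{BH}.

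Like the original proof, ours rests on substantial calculations of cohomology and homotopy groups in low degrees, and on the duality resolution. These inputs are listed in Section \ref{sec:input}. They come from calculations that \cite{Pic} also takes as given, and none of them concerns Picard groups. We assume no result of \cite{Pic}.

\subsection*{Notation}
The prime is $2$. Cohomology and maps of profinite sets are continuous. Smash products are $K(n)$-local, $S=L_{K(n)}S^0$, and $E_*X=\pi_*(E\wedge X)$. Postnikov sections and their limits are formed in ordinary spectra. We write $\kappa_n$ additively.

\part{$K(n)$-Local Results at All Heights}

\section{Orientations and truncations}

\subsection{Orientations}
For $X\in\kappa_n$ choose a $\GG_n$-invariant generator $\iota_X\in E_0X$. It is unique up to $\ZZ_2^\times$. For $H\subseteq\GG_n$ closed, \cite{DH} gives $E_*E^{hH}\cong\map(\GG_n/H,E_*)$ and identifies the $K(n)$-local Adams--Novikov spectral sequence of $E^{hH}\wedge X$ as
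\[
E_2^{s,t}(H,X)=H^s(H,E_t)\,\iota_X\Longrightarrow\pi_{t-s}(E^{hH}\wedge X).
\]
It converges strongly, is natural in $H$ and multiplicative in $X$, and has $d_r=0$ for $r$ even. Write $E_r(H)=E_r(H,S)$.

\begin{rem}\label{rem:galois}
Recall that $\GG_n=\SS_n\rtimes\Gal$. If $H$ maps onto $\Gal$ and $H_0=H\cap\SS_n$, then $E^{hH_0}\simeq\Gal_+\wedge E^{hH}$ equivariantly \cite[\S1]{BG}. So $E^{hH}\to E^{hH_0}$ has a retraction, and $E_r(H,X)\to E_r(H_0,X)$ is injective for every $r$. Differentials on $\iota_X$ may therefore be computed over $H_0$.
\end{rem}

\begin{defn}
An \emph{$H$-orientation} of $X$ is a class $z\in\pi_0(E^{hH}\wedge X)$ that maps to $\iota_X\in E_0X$. Let $\kappa(H)\subseteq\kappa_n$ be the subgroup of those $X$ that have one, that is, for which $\iota_X$ is a permanent cycle in $E_*(H,X)$.
\end{defn}

\begin{lem}\label{lem:thom}
Let $z$ be an $H$-orientation of $X$ and let $M$ be an $E^{hH}$-module. Multiplication by $z$ is a map $M\to M\wedge X$ inducing $a\mapsto a\otimes\iota_X$ in $E$-homology. In particular it is an equivalence.
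\end{lem}

\begin{proof}
The Hurewicz image of $z$ in $E_0(E^{hH}\wedge X)=\map(\GG_n/H,E_0X)$ is an equivariant function with value $\iota_X$ at the identity coset. Since $\iota_X$ is invariant, it is the constant function $1\otimes\iota_X$.
\end{proof}

\subsection{Truncations}
For a $K(n)$-local spectrum $Y$ and an interval $I$ of integers, put
\[
Y_I=\Tot\,\tau_I(E^{\wedge\bullet+1}\wedge Y),
\]
where $\tau_I$ is the Postnikov section with homotopy in the degrees $I$. Since $Y$ is the totalization of its cobar construction \cite[Appendix A]{DH}, there are fiber sequences $Y_{>m}\to Y\to Y_{\le m}$. The tower $\{Y_{\le m}\}$ is the d\'ecalage of the Adams--Novikov tower, so it gives the same spectral sequence from $E_2$ on \cite[\S6]{Lev}. We use the following standard consequences.
\begin{enumerate}
\item We have $\pi_{t-s}Y_{[t,t]}=E_2^{s,t}$, and $\pi_*Y_I$ is computed by the part of the spectral sequence with $t\in I$. In particular $\pi_0Y_{\le m}=\pi_0Y_{[0,m]}$.
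\item A class in $E_2^{0,0}$ lifts to $\pi_0Y_{\le m}$ if and only if it survives to $E_{m+2}$. The kernel of $\pi_0Y\to\pi_0Y_{\le m}$ consists of the classes of filtration greater than $m$.
\item The functor $Y\mapsto Y_{[0,m]}$ is lax symmetric monoidal. If $Y$ is a ring, then so is $\pi_0Y_{\le m}$, and the kernel of $\pi_0Y_{\le m}\to E_2^{0,0}$ is nilpotent.
\end{enumerate}

\begin{lem}\label{lem:exact}
Let $Y'\to Y\to Y''$ be a cofiber sequence such that $E_*Y\to E_*Y''$ is onto and $E_*Y''$ is pro-free. Then $Y'_I\to Y_I\to Y''_I$ is a cofiber sequence.
\end{lem}

\begin{proof}
The $E$-module $E\wedge Y''$ is a $K(n)$-local wedge of suspensions of $E$, so the sequence splits after smashing with $E$. It thus splits in each cosimplicial degree, and $\tau_I$ preserves split cofiber sequences.
\end{proof}

\section{The $J$-construction and Chern classes}

A \emph{representation} will mean a finite-dimensional complex representation $V$ of $\GG_n$ that is trivial on some open normal subgroup $U$. We take $U\subseteq\SS_n$. Inflation gives Chern classes $c_i(V)\in H^{2i}(\SS_n,\ZZ_2)$. Let $S_V$ be the $2$-localization of $\Sigma^{-2\dim V}S^V$. It is a $0$-sphere with an action of $\GG_n/U$ that is trivial on homotopy groups. Put $B=E^{hU}$ and
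\[
J(V)=(B\wedge S_V)^{h(\GG_n/U)}.
\]
Since $S\to B$ is a faithful $\GG_n/U$-Galois extension \cite[Theorem 5.4.4]{Rog}, the natural equivariant map
\begin{equation}\label{eq:descent}
B\wedge J(V)\longrightarrow B\wedge S_V
\end{equation}
is an equivalence. Extending scalars to $E$ shows that a generator $j\in\pi_0S_V$ gives an invariant generator $\iota\in E_0J(V)$, so $J(V)\in\kappa_n$. The spectrum $J(V)$ does not depend on $U$, and $J(V\oplus V')\simeq J(V)\wedge J(V')$, because the evident comparison maps are $E_*$-isomorphisms.

We write $\eta\in H^1(\GG_n,E_2)$ and $\nu\in H^1(\GG_n,E_4)$ for the classes of the Hopf maps, and use the same names for their restrictions.

\begin{prop}\label{prop:chern}
In the spectral sequence $E_r(\SS_n,J(V))$ the following hold.
\begin{enumerate}
\item $d_3(\iota)=c_1(V)\,\eta\,\iota$.
\item If $\det V$ is trivial, then $d_3(\iota)=0$ and $d_5(\iota)=\pm c_2(V)\,\nu\,\iota$.
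\item If $\det V$ is trivial and $c_2(V)$ vanishes in $H^4(\SS_n,\ZZ/8)$, then $\iota$ survives to $E_8$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=\SS_n/U$. Set $(d,c,\theta)=(2,c_1(V),\eta)$ in case (1), and $(d,c,\theta)=(4,c_2(V),\nu)$ in cases (2) and (3).

\emph{The sphere.} In the spectral sequence $H^s(F,\pi_tS_V)\Rightarrow\pi_{t-s}S_V^{hF}$, the class $j$ survives to $E_d$ and
\begin{equation}\label{eq:classical}
d_d(j)=\pm c\,\theta\,j .
\end{equation}
Indeed, this is the Atiyah--Hirzebruch spectral sequence for sections of a spherical fibration over $BF$, pulled back from $BU$ if $d=2$ and from $BSU$ if $d=4$. The universal base is $(d-1)$-connected and its $H^d$ is generated by $c_{d/2}$. So the first possible differential on $j$ is $c_{d/2}$ times an element of $\pi_{d-1}S^0$. Over the bottom cell $S^d$ the Thom spectrum is a shift of $\CC P^2$ or $\mathbb{H}P^2$, so this element is $\pm\theta$.

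\emph{The comparison.} Put $M=B\wedge J(V)$ and $Y=E^{h\SS_n}\wedge J(V)$. By \eqref{eq:descent} there is an $F$-map $S_V\to M$. Composing with the coaugmentation of the cobar construction gives $F$-maps $\tau_IS_V\to M_I$, compatible as $I$ varies. The $F$-module
\[
\pi_t(E^{\wedge q+1}\wedge M)\cong\map(\GG_n^{q}\times\GG_n/U,E_t)
\]
is coinduced, with invariants $\pi_t(E^{\wedge q+1}\wedge Y)$. For finite $I$ we therefore get maps
\[
(\tau_IS_V)^{hF}\longrightarrow(M_I)^{hF}\simeq Y_I ,
\]
and for $I=[0,0]$ the class $j$ goes to $\iota$. If $t>0$ then $H^0(U,E_t)=0$, since $U$ contains a central element $a\in\ZZ_2^\times$ of infinite order, which acts on $E_{2i}$ by $a^{\pm i}$. Hence
\begin{equation}\label{eq:coconn}
\pi_iM_{[t,t]}=H^{t-i}(U,E_t)=0\qquad\text{for } i\ge t>0 .
\end{equation}

\emph{Parts (1) and (2).} By \eqref{eq:classical}, $j$ has a lift to $\pi_0(\tau_{[0,d-2]}S_V)^{hF}$ whose boundary $b\in\pi_{-1}(\tau_{[d-1,d]}S_V)^{hF}$ projects to $\pm c\theta\in H^d(F,\pi_{d-1}S_V)$. So $\iota$ lifts to $\pi_0Y_{[0,d-2]}$, and $d_{d+1}(\iota)$ is represented by the image of $b$ in
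\[
\pi_{-1}Y_{[d-1,d]}=\pi_{-1}Y_{[d,d]}=H^{d+1}(\SS_n,E_d).
\]
By \eqref{eq:coconn}, the map $\tau_{[d-1,d]}S_V\to M_{[d-1,d]}=M_{[d,d]}$ factors equivariantly as
\[
\tau_{[d-1,d]}S_V\to\Sigma^{d-1}H(\pi_{d-1}S_V)\to\Sigma^{d-1}H\big(H^1(U,E_d)\big)\to M_{[d,d]},
\]
where the last map is the inclusion of the top homotopy group. The middle map sends the Hopf map to the class that it defines in $H^1(U,E_d)$, namely $\theta|_U$.

Now $M_{[d,d]}$ is the Eilenberg--Mac Lane spectrum of the complex of $\ZZ[F]$-modules $C^\bullet(\GG_n,\map(\GG_n/U,E_d))$. Its homotopy fixed point spectral sequence is the Lyndon--Hochschild--Serre spectral sequence of $U\subseteq\SS_n$, whose row $0$ vanishes. So on homotopy fixed points the last map induces the edge homomorphism
\[
H^s(F,H^1(U,E_d))\longrightarrow H^{s+1}(\SS_n,E_d).
\]
This is $H^*(F,\ZZ)$-linear, and it is inverse to restriction when $s=0$. It therefore sends $c\cdot\theta|_U$ to $\pm c\theta$, as required.

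\emph{Part (3).} Shrink $U$ so that $c_2(V)$ vanishes in $H^4(F,\ZZ/8)$. We have $\pi_3S_V=\ZZ/8$ and $\pi_4S_V=\pi_5S_V=0$, so by \eqref{eq:classical} the class $j$ lifts to $\pi_0(\tau_{[0,5]}S_V)^{hF}$. The boundary of this lift lies in $\pi_{-1}(\tau_{[6,6]}S_V)^{hF}$. It maps to zero in $\pi_{-1}Y_{[6,6]}$, because $\tau_{[6,6]}S_V\to M_{[6,6]}$ is equivariantly null by \eqref{eq:coconn}. Thus $\iota$ lifts to $\pi_0Y_{[0,6]}$.
\end{proof}

\part{The Calculation at Height $2$}

\section{The computational input}\label{sec:input}

From now on $n=2$, and the formal group is that of the curve $y^2+y=x^3$. The automorphisms of the curve give subgroups
\[
C_6\subseteq G_{24}=Q_8\rtimes C_3\subseteq\SS_2,\qquad G_{48}=G_{24}\rtimes\Gal .
\]
The determinant $\GG_2\to\ZZ_2^\times$ is trivial on $G_{48}$. Let $\GG_2^1$ be the preimage of $\{\pm1\}$, and let $\SS_2^1=\GG_2^1\cap\SS_2$. Let $\chi\colon\GG_2\to\{\pm1\}$ be the determinant modulo $4$, and let $\wchi\in H^2(\GG_2,\ZZ_2)$ be its Bockstein.

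Put $R=E^{h\GG_2^1}$ and $\Lambda=\ker(\pi_0R\to E_0)$. A topological generator $\psi$ of $\GG_2/\GG_2^1\cong\ZZ_2$ acts on $R$ by a ring map, and by \cite[Proposition 8.1]{DH} there is a fiber sequence
\begin{equation}\label{eq:fiber}
S\longrightarrow R\xrightarrow{\ \psi-1\ }R .
\end{equation}

We quote four groups of results. Statement numbers are those of the versions cited in \cite{Pic}.

\begin{inp}[Cohomology]\label{in:coh}
Parts (a)--(c) are from \cite[\S\S7--8]{Coh}; see in particular Lemma 7.2, Proposition 8.3 and Theorem 8.7 there. For (d) see \cite[Proposition 5.3.1]{BGH}.
\begin{enumerate}
\item[(a)] $H^0(\GG_2^1,E_0)=\ZZ_2$ and $H^3(\GG_2^1,E_2)=\ZZ/2\{\wchi\eta\}$.
\item[(b)] $\psi$ acts trivially on $H^6(\GG_2^1,E_6)$. Equivalently, restriction from $H^6(\GG_2,E_6)$ is onto.
\item[(c)] $E_5^{2,2}(\GG_2^1)\cong\ZZ/2$. The group $E_5^{4,4}(\GG_2^1)$ is generated by the restrictions of $\wchi\eta^2$ and $e\nu$, where $\wchi$ and $e\in H^3(\GG_2,E_0)$ are $d_3$-cycles in $E_3(\GG_2)$.
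\item[(d)] $\wchi^2=0$ in $H^4(\SS_2,\ZZ_2)$.
\end{enumerate}
\end{inp}

\begin{inp}[Homotopy]\label{in:pi0}
See \cite[Corollaries 9.1.8 and 9.1.9]{BGH} and, for the class $w$, \cite[\S1 and \S9]{BGH}.
\begin{enumerate}
\item[(a)] $\Lambda=\ZZ/8\{x\}\oplus\ZZ/4\{y\}$, and $y^2=2y+2\lambda x$ for some integer $\lambda$. The class $y$ has Adams--Novikov filtration exactly $2$, and $x$ and $2y$ have filtration $4$. No non-zero element of $\Lambda$ has filtration greater than $6$.
\item[(b)] $\wchi$ detects a class $w\in\pi_{-2}S$ of order $2$, and $y$ may be taken to be any element of the Toda bracket $\langle w,2,\eta\rangle$ formed in $\pi_*R$. Forming the bracket in $\pi_*S$, we take $y$ in the image of $\pi_0S$.
\end{enumerate}
\end{inp}

\begin{inp}[Finite subgroups]\label{in:finite}
These facts are read off from the spectral sequences for topological modular forms \cite{Bau,MR}. See \cite[\S2]{BG} and \cite{DKLLW} for the $K(2)$-local versions.
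\begin{enumerate}
\item[(a)] The edge maps $\pi_0E^{hC_6}\to H^0(C_6,E_0)$ and $\pi_1E^{hC_6}\to H^1(C_6,E_2)$ are isomorphisms, and $\pi_2E^{hC_6}=\eta^2\,\pi_0E^{hC_6}$.
\item[(b)] $H^2(G_{24},E_2)=0$, and $\pi_{-48}E^{hG_{24}}\to E_{-48}$ is injective.
\item[(c)] There are a unit $\Delta\in H^0(G_{48},E_{24})$ and a class $k\in H^4(G_{48},E_0)$, whose restriction to $G_{24}$ comes from a generator of $H^4(G_{24},\ZZ_2)\cong\ZZ/8$, such that $d_3(\Delta)=0$ and
\begin{align*}
E_5^{5,4}(G_{48})&=\ZZ/4\{k\nu\}, & d_5(\Delta)&=k\nu\Delta,\\
E_7^{7,6}(G_{48})&=\ZZ/2\{k\eta^3\}, & d_7(\Delta^4)&=k\eta^3\Delta^4.
\end{align*}
Moreover $E_r^{r,r-1}(G_{48})=0$ for $r>7$.
\end{enumerate}
\end{inp}

\begin{inp}[The duality resolution]\label{in:res}
By the main theorem of \cite{BG} there are cofiber sequences
\[
Z_s\longrightarrow\sE_s\longrightarrow Z_{s+1},\qquad s=0,1,2,
\]
which are short exact in $E$-homology. Here $Z_0\to\sE_0$ is the natural map $E^{h\SS_2^1}\to E^{hG_{24}}$, while $\sE_1=\sE_2=E^{hC_6}$ and $Z_3=\sE_3=\Sigma^{48}E^{hG_{24}}$. The last map $\delta\colon\sE_2\to\sE_3$ is onto on $\pi_2$. This is the vanishing of $E_2^{3,2}$ in the topological duality spectral sequence \cite[Theorem 9.1.7 and Figure 6]{BGH}.
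\end{inp}

\section{The $\GG_2^1$-orientable elements}

We identify $\kappa(\GG_2^1)$ with the group of units $1+\Lambda$ and show that it is detected before the $E_8$-page. Both statements come from the following lemma.

\begin{lem}\label{lem:trivial}
The map $\pi_0R\to\pi_0R_{\le6}$ is injective, and $\psi$ acts trivially on both rings.
\end{lem}

\begin{proof}
Injectivity is part of Input \ref{in:pi0}(a). It is then enough to show that $\pi_0S_{\le6}\to\pi_0R_{\le6}$ is onto, which we check on the filtration quotients. These lie in filtrations $s=0,2,4,6$.

For $s=0$ the target is $\ZZ_2$, which is hit. For $s=2$ it is a subgroup of $E_5^{2,2}(\GG_2^1)\cong\ZZ/2$, so it is generated by $y$, which comes from $\pi_0S$. For $s=4$ the map is $E_5^{4,4}(\GG_2)\to E_5^{4,4}(\GG_2^1)$, since longer differentials leave the range $t\le6$. This is onto by Input \ref{in:coh}(c). For $s=6$ there are no outgoing differentials in that range, so the map is onto by Input \ref{in:coh}(b).
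\end{proof}

Let $X\in\kappa(\GG_2^1)$ have orientation $z$. By Lemma \ref{lem:thom}, $z$ freely generates $\pi_0(R\wedge X)$ over $\pi_0R$. The class $(\psi\wedge X)z$ is also an orientation, so
\[
(\psi\wedge X)z=\alpha(X)\,z
\]
for a unique $\alpha(X)\in1+\Lambda$. Two choices of $z$ differ by a unit of $\pi_0R$. This unit is fixed by $\psi$, so $\alpha(X)$ depends only on $X$.

\begin{prop}\label{prop:twist}
The map $\alpha\colon\kappa(\GG_2^1)\to1+\Lambda$ is an isomorphism. If $X\in\kappa(\GG_2^1)$ and $\iota_X$ survives to $E_8(\GG_2,X)$, then $X\simeq S$.
\end{prop}

\begin{proof}
A product of orientations is an orientation, so $\alpha$ is a homomorphism. If $\alpha(X)=1$, then by \eqref{eq:fiber} the class $z$ lifts to a map $S\to X$, and this is an $E_*$-isomorphism. So $\alpha$ is injective.

Given $a\in1+\Lambda$, let $i\colon X\to R$ be the fiber of $\psi-a$. Multiplication by $a$ is the identity on $E_*R=\map(\ZZ_2,E_*)$, so $i$ identifies $E_*X$ with the constant functions. Hence $X\in\kappa_2$, the $R$-linear extension $f\colon R\wedge X\to R$ of $i$ is an equivalence, and $z=f^{-1}(1)$ is an orientation. From $\psi i\simeq ai$ we get $\psi f\simeq af(\psi\wedge X)$. Evaluating on $z$ gives $1=a\,\alpha(X)$. So $\alpha$ is onto.

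Finally, suppose that $X\in\kappa(\GG_2^1)$ and that $\iota_X$ lifts to $\pi_0X_{\le6}$. The image of the lift in $\pi_0(R\wedge X)_{\le6}$ is fixed by $\psi$. It has the form $\beta z$, where $\beta\in\pi_0R_{\le6}$ maps to $1$ in filtration $0$ and so is a unit. By Lemma \ref{lem:trivial},
\[
\beta z=\psi(\beta)\,\alpha(X)z=\beta\,\alpha(X)z .
\]
Thus $\alpha(X)=1$ in $\pi_0R_{\le6}$, and therefore in $\pi_0R$.
\end{proof}

\begin{lem}\label{lem:units}
There is an isomorphism $1+\Lambda\cong\ZZ/8\times(\ZZ/2)^2$.
\end{lem}

\begin{proof}
Let $\Lambda'\subseteq\Lambda$ be the subgroup of index $2$ generated by $x$ and $2y$. A product of two of its elements has filtration at least $8$, so it vanishes. Hence $1+\Lambda'\cong\Lambda'\cong\ZZ/8\times\ZZ/2$. The unit $1+y-\lambda x$ lies outside $1+\Lambda'$. Since $x^2=2xy=0$, its square is $1+2y-2\lambda x+y^2=1+4y=1$.
\end{proof}

\section{An upper bound for $\kappa_2/\kappa(\GG_2^1)$}

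By Input \ref{in:coh}(a), the formula
\[
d_3(\iota_X)=\phi(X)\,\wchi\eta\,\iota_X\qquad\text{in }E_3(\GG_2^1,X)
\]
defines a function $\phi\colon\kappa_2\to\ZZ/2$. It is a homomorphism by the Leibniz rule. A second invariant comes from $G_{48}$.

\begin{prop}\label{prop:top}
For $X\in\kappa_2$, the integers $m$ such that $\Delta^m\iota_X$ survives to $E_8(G_{48},X)$ form a single residue class $m(X)$ modulo $8$. The map $m\colon\kappa_2\to\ZZ/8$ is a homomorphism with kernel $\kappa(G_{48})$, and $d_5(\iota_X)=-m(X)\,k\nu\,\iota_X$.
\end{prop}

\begin{proof}
Since $G_{48}\subseteq\GG_2^1$ and $\chi$ is trivial on $G_{48}$, we have $d_3(\iota_X)=0$ in $E_3(G_{48},X)$. Now use Input \ref{in:finite}(c). Write $d_5(\iota_X)=a\,k\nu\,\iota_X$ with $a\in\ZZ/4$. Then
\[
d_5(\Delta^m\iota_X)=(m+a)\,k\nu\,\Delta^m\iota_X,
\]
which vanishes exactly when $m\equiv-a$ modulo $4$. For such $m$, the class $\Delta^m\iota_X$ freely generates $E_7(G_{48},X)$ over $E_7(G_{48})$, and $d_7(\Delta^m\iota_X)=b\,k\eta^3\Delta^m\iota_X$ with $b\in\ZZ/2$. Replacing $m$ by $m+4$ replaces $b$ by $b+1$. This proves the first claim and the formula for $d_5$. Additivity follows from the Leibniz rule.

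If $\Delta^m\iota_X$ survives to $E_r$ with $r>7$, then it freely generates that page, and its differential lies in $E_r^{r,r-1}(G_{48})\Delta^m\iota_X=0$. So it is a permanent cycle, which identifies the kernel.
\end{proof}

\begin{prop}\label{prop:middle}
The kernel of $(m,\phi)\colon\kappa_2\to\ZZ/8\times\ZZ/2$ is $\kappa(\GG_2^1)$.
\end{prop}

\begin{proof}
Clearly $\kappa(\GG_2^1)$ lies in the kernel. Conversely, suppose $m(X)=0$ and $\phi(X)=0$. Write $Y'=Y\wedge X$ for each spectrum $Y$ of Input \ref{in:res}. By Proposition \ref{prop:top} there is a $G_{24}$-orientation $z\in\pi_0\sE_0'$. Let $o\in\pi_0Z_1'$ be its image. If $o=0$, then $z$ lifts to an $\SS_2^1$-orientation, and $X\in\kappa(\GG_2^1)$ by Remark \ref{rem:galois}. So we show that $o=0$.

Every $\sE_s$ is an $E^{hG_{24}}$-module, so multiplication by $z$ gives $\sE_s\simeq\sE_s'$. The modules $E_*\sE_s$ are pro-free, that is, projective among $L$-complete modules \cite[Appendix A]{HS}. By descending induction on $s$, so are the $E_*Z_s$. Hence Lemma \ref{lem:exact} applies to the cofiber sequences $Z_s'\to\sE_s'\to Z_{s+1}'$.

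\emph{Step 1: $o$ lifts to $\pi_0(Z_1')_{>2}$.} Since $\phi(X)=0$, the class $\iota_X$ lifts to $\pi_0(Z_0')_{\le2}$. Since $H^2(G_{24},E_2)=0$, it has only one lift to $\pi_0(\sE_0')_{\le2}$. So the image of $z$ in the latter group comes from $\pi_0(Z_0')_{\le2}$, and $o$ maps to zero in $\pi_0(Z_1')_{\le2}$.

\emph{Step 2: $o$ is in the image of the composite of boundary maps $\pi_2\sE_3'\to\pi_1Z_2'\to\pi_0Z_1'$.} Let $Y=E^{hC_6}$. Then $\pi_2Y_{\le2}=H^0(C_6,E_2)=0$, as $-1$ acts on $E_2$ by $-1$. By Input \ref{in:finite}(a), the map $Y\to Y_{\le2}$ is bijective on $\pi_1$ and injective on $\pi_0$. So $\pi_0Y_{>2}=\pi_1Y_{>2}=0$. Since $\sE_1'\simeq\sE_2'\simeq Y$, both boundary maps
\[
\pi_2(\sE_3')_{>2}\longrightarrow\pi_1(Z_2')_{>2}\longrightarrow\pi_0(Z_1')_{>2}
\]
are onto. The claim follows from Step 1 and naturality.

\emph{Step 3: the boundary map $\pi_2\sE_3'\to\pi_1Z_2'$ is zero.} For $a\in\pi_0\sE_2$, the classes $(\delta\wedge X)(az)$ and $\delta(a)z$ in $\pi_0\sE_3'$ have the same Hurewicz image, by Lemma \ref{lem:thom}. By Input \ref{in:finite}(b) they are equal. By Inputs \ref{in:res} and \ref{in:finite}(a), every element of $\pi_2\sE_3'$ has the form $\eta^2\delta(a)z$, and this equals $(\delta\wedge X)(\eta^2az)$. So $\pi_2\sE_2'\to\pi_2\sE_3'$ is onto.

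Steps 2 and 3 give $o=0$.
\end{proof}

\begin{cor}\label{cor:detect}
If $X\in\kappa_2$ and $\iota_X$ survives to $E_8(\SS_2,X)$, then $X\simeq S$.
\end{cor}

\begin{proof}
By Remark \ref{rem:galois}, $\iota_X$ survives to $E_8(\GG_2,X)$. By restriction, $m(X)=0$ and $\phi(X)=0$. Apply Proposition \ref{prop:middle} and then Proposition \ref{prop:twist}.
\end{proof}

\section{Two representations, and the calculation of $\kappa_2$}

It remains to construct a section of $(m,\phi)$. The character $\chi$ will account for the factor $\ZZ/2$, and the next representation for the factor $\ZZ/8$.

\begin{lem}\label{lem:rep}
The group $\GG_2$ has a six-dimensional representation $W$ on which the central element $-1$ acts by $-1$.
\end{lem}

\begin{proof}
The endomorphism ring $\cO$ of the formal group is the maximal order in the quaternion division algebra $D$ over $\QQ_2$, and $\SS_2=\cO^\times$. The Frobenius $T$ is a uniformizer with $T^2=-2$, and $\Gal$ acts by conjugation by $T$. Hence $\GG_2\cong D^\times/\langle-2\rangle$.

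Choose $i\in Q_8$ with $i^2=-1$. Let $L=\QQ_2(i)$ and $\varpi=1+i$, so that $\varpi$ is a uniformizer of $D$. The reduced trace maps the maximal ideal $\varpi\cO$ into $2\ZZ_2$. On the open normal subgroup $N=1+2\cO$ we may therefore define
\[
\rho(1+2a)=(-1)^{\tr(\varpi a)/2}.
\]
This is a character, because $(1+2a)(1+2b)=1+2(a+b+2ab)$ and $\tr(\varpi ab)$ is even. It is invariant under conjugation by $L^\times$, which commutes with $\varpi$. Since $\tr(\varpi)=2$, we have $\rho(-1)=-1$.

Let $H\subseteq\GG_2$ be the image of $L^\times N$. The finite group $H/\ker\rho$ is generated by the central subgroup $N/\ker\rho$ and the image of $L^\times$, so it is abelian. Hence $\rho$ extends to a character $H\to\CC^\times$. Since $L^\times$ contains a uniformizer,
\[
[\GG_2:H]=[(\cO/2)^\times:(\ZZ_2[i]/2)^\times]=12/2=6 .
\]
Let $W$ be the representation induced from this character of $H$.
\end{proof}

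Let $\CC_\chi$ be the complex line on which $\GG_2$ acts through $\chi$. Put
\[
Q=J(\CC_\chi),\qquad P=J(V),\quad\text{where }V=W\oplus(\det W)^{-1}.
\]

\begin{prop}\label{prop:PQ}
We have $\phi(Q)=1$ and $2Q=0$. We have $\phi(P)=0$ and $8P=0$, and $m(P)$ is odd.
\end{prop}

\begin{proof}
By Remark \ref{rem:galois}, the differentials that define $\phi$ and $m$ may be computed over $\SS_2^1$ and $G_{24}$. There they are the restrictions of those in Proposition \ref{prop:chern}. Since $c_1(\CC_\chi)=\wchi$ and $c_1(V)=0$, part (1) of that proposition gives $\phi(Q)=1$ and $\phi(P)=0$.

The representations $\CC_\chi^{\oplus2}$ and $V^{\oplus8}$ have trivial determinant. Their second Chern classes are $\wchi^2$, which is zero by Input \ref{in:coh}(d), and $8c_2(V)$. Part (3) and Corollary \ref{cor:detect} give $2Q=0$ and $8P=0$.

The only irreducible representation of $Q_8$ on which $-1$ acts by $-1$ is $\CC^2$, given by $Q_8\subseteq SU(2)$. So $V$ restricts to $(\CC^2)^{\oplus3}\oplus\CC$, and $c_2(V)$ restricts to $3c_2(\CC^2)$. As $Q_8$ acts freely on the unit sphere of $\CC^2$, the Euler class $c_2(\CC^2)$ generates $H^4(Q_8,\ZZ_2)\cong\ZZ/8$. Hence $c_2(V)$ restricts on $G_{24}$ to an odd multiple of $k$. By part (2), $d_5(\iota_P)$ is an odd multiple of $k\nu\,\iota_P$, and $m(P)$ is odd by Proposition \ref{prop:top}.
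\end{proof}

\begin{thm}\label{thm:main}
At the prime $2$,
\[
\kappa_2=\langle P\rangle\times\langle Q\rangle\times\kappa(\GG_2^1)\cong(\ZZ/8)^2\times(\ZZ/2)^3 .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:PQ}, the elements $P$ and $Q$ define a homomorphism $\ZZ/8\times\ZZ/2\to\kappa_2$. Its composite with $(m,\phi)$ is onto, and hence bijective. So $\kappa_2$ is the product of $\langle P\rangle\times\langle Q\rangle\cong\ZZ/8\times\ZZ/2$ and the kernel of $(m,\phi)$. This kernel is $\kappa(\GG_2^1)$ by Proposition \ref{prop:middle}, and it is isomorphic to $\ZZ/8\times(\ZZ/2)^2$ by Proposition \ref{prop:twist} and Lemma \ref{lem:units}.
\end{proof}

\end{document}
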